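\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\Ver}{\mathcal{V}}

\title[Recurrence of horizontal-vertical walks]{A short proof of the recurrence of horizontal-vertical walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a horizontal-vertical walk, every vertex of $\Zb^2$ has a label that selects the axis of the step leaving it, and this label is switched with probability $q$ at each visit. Chan proved that the walk is recurrent for $q\in(\frac13,1]$ when the initial labels are independent and uniform, and for arbitrary initial labels when there are enough walkers. We give a short, self-contained proof of both theorems by showing that an escape probability is at most a fixed fraction of itself. No abelian property, zero-one law or potential kernel is needed.
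\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $q\in(0,1]$, give every vertex of $\Zb^2$ one of the labels $\Hor$ and $\Ver$, and place $n$ walkers at the origin. The walkers take turns in cyclic order, and each turn uses two fresh, independent coin tosses. The first switches the label under the walker with probability $q$. The second is fair. It sends the walker left or right if that label is now $\Hor$, and up or down if it is now $\Ver$. This process is the \emph{$\Hor$--$\Ver$ walk} of Chan, Greco, Levine and Li~\cite{CGLL}. It is called \emph{recurrent} if, almost surely, every vertex is visited infinitely often.

Chan~\cite{Cha} proved two recurrence theorems for this walk. We give a short proof of both, in which the only probabilistic tool is the optional stopping theorem.

\subsection{Main results}
The first theorem makes no assumption on the labels.

\begin{theorem}[{\cite[Theorem~1.1]{Cha}}]\label{thm:many}
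Let $q\in(0,1]$ and $n\ge\lfloor |4q-2|/q\rfloor+1$. Then the $\Hor$--$\Ver$ walk with $n$ walkers is recurrent for every initial labeling.
\end{theorem}

Taking $n=1$ gives the following.

\begin{corollary}\label{cor:single}
For $q\in(\frac25,\frac23)$, a single walker is recurrent for every initial labeling.
\end{corollary}

The second theorem concerns random labels. It is stated in \cite{Cha} for $q>\frac13$, with a remark that the method reaches slightly below $\frac13$. Our proof includes the endpoint at no cost.

\begin{theorem}[cf.\ {\cite[Theorem~1.3]{Cha}}]\label{thm:iid}
Let $q\in[\frac13,1]$, and let the initial labels be independent and uniform on $\{\Hor,\Ver\}$. Then, for almost every initial labeling, the $\Hor$--$\Ver$ walk with a single walker is recurrent.
\end{theorem}

Here is the idea. Let $p$ be the probability that fewer than $k$ steps are ever taken from the origin, and stop the walk when it is about to take the $k$-th. On an event of probability $p$ the walkers get arbitrarily far away, so a logarithmic function of their positions grows. A martingale shows that this growth must be paid for by changes of labels. But a distant label can change only if the walk survives long enough to reach it, and the probability of surviving that long is close to $p$. Both sides of the balance therefore carry a factor $p$, and we obtain
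\[
 np\ \le\ \frac{|2q-1|}{q}\,\theta\, p,
\]
where $\theta$ bounds the mean change of the labels in a visited $2\times2$ block. One can always take $\theta=2$, which proves Theorem~\ref{thm:many}. For uniform labels one can take $\theta=1$, and a six-step detour inside the block lowers $\theta$ below $1$. This proves Theorem~\ref{thm:iid}.

\subsection{Comparison with previous works}
The only earlier proof known to us is that of \cite{Cha}, and we keep three of its ideas. The first is the martingale, which Chan traces back to Holroyd and Propp~\cite{HP}. The second is that uniform initial labels contribute nothing to it on average. The third is to handle $q=1$ by inserting a detour into the path. The proof is shorter for three reasons.

\begin{enumerate}
\item In \cite{Cha} the martingale shows only that recurrence has positive probability. Passing to probability one takes two zero-one laws. These rest on the stack representation, the abelian property, and a multi-walker version of an invariance theorem of Angel and Holroyd~\cite{AH}. Keeping the factor $p$ on the right side of the inequality above makes all of this unnecessary.

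\item The potential kernel and its fine expansion~\cite{FU} are replaced by the function $\log(|x|^2-\frac12)$, which is superharmonic by the arithmetic-geometric mean inequality. Such Lyapunov functions are classical for simple random walk (see \cite[Chapter~2]{Pop}), and we claim no novelty for this one.

\item The detours in \cite[Section~7]{Cha} lie in a $5\times5$ box, have up to $58$ steps, and are built by a case analysis that depends on the labels. We only need to disturb a $2\times2$ block whose four final labels agree. For this, one explicit loop suffices for every $q$, and inserting it is an injective operation.
\end{enumerate}

\subsection{Related works}
The $\Hor$--$\Ver$ walk is a randomized relative of the rotor walk. Recurrence of the rotor walk on $\Zb^2$ with independent uniform rotors was recently proved by Bou-Rabee and Peres~\cite{BP}, using percolation methods. Using a martingale to keep account of the bias consumed by a walk is familiar from Zerner's work~\cite{Zer} on cookie walks on $\Zb$. In the plane, Qin~\cite{Qin} proved recurrence for balanced excited walks whose total horizontal and vertical biases at each vertex are suitably bounded. He splits the one-step operator into the same two parts $\Delta$ and $D$ that appear below, and then argues through an estimate for the range of the walk. We use no result from these papers.

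\subsection{Outline}
Section~\ref{sec:prelim} sets up the notation and the Lyapunov function. Section~\ref{sec:mart} proves the inequality for $p$. Theorems~\ref{thm:many} and~\ref{thm:iid} are deduced from it in Sections~\ref{sec:many} and~\ref{sec:iid}, and Section~\ref{sec:remarks} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on the walkers may start at arbitrary fixed vertices. The hypotheses of both theorems are then invariant under translations, so it is enough to prove that the origin is almost surely visited infinitely often.

We identify $\Hor$ with $+1$ and $\Ver$ with $-1$. After $t$ turns, $\sigma_t(x)$ is the label of $x$, $X_t^{(i)}$ is the position of the $i$-th walker, and $Y_t$ is the position of the walker who moves next. The $\sigma$-field $\Fc_t$ is generated by all labels and positions up to time $t$. If the initial labels are random, then $\Pb$ and $\Eb$ average over them as well.

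Let $B_r:=\{x\in\Zb^2: |x|<r\}$, where $r\ge 3$ is an integer. The \emph{blocks} are the sets $\{2i,2i+1\}\times\{2j,2j+1\}$ with $i,j\in\Zb$; they partition $\Zb^2$. For a block $Q$, we write $z_Q\in\Rb^2\setminus\{0\}$ for its center and
\[
 S_t(Q)\ :=\ \frac14\sum_{x\in Q}\sigma_t(x)
\]
for its average label. Implicit constants never depend on $r$ or $Q$.

\subsection{The Lyapunov function}
Define $f:\Zb^2\to[-5,\infty)$ by
\[
 f(0):=-5,\qquad f(x):=\log\big(|x|^2-\tfrac12\big)\quad(x\ne0).
\]
With $e_1=(1,0)$ and $e_2=(0,1)$, put
\begin{align*}
 \Delta f(x)\ &:=\ \tfrac14\big(f(x+e_1)+f(x-e_1)+f(x+e_2)+f(x-e_2)\big)-f(x),\\
 Df(x)\ &:=\ \tfrac14\big(f(x+e_1)+f(x-e_1)-f(x+e_2)-f(x-e_2)\big).
\end{align*}
Thus a fair step from $x$ along the axis $\sigma\in\{\pm1\}$ changes $f$ by $\Delta f(x)+\sigma Df(x)$ on average. Finally, for $z=(z_1,z_2)\in\Rb^2\setminus\{0\}$ let
\[
 w(z)\ :=\ \frac{z_2^2-z_1^2}{|z|^4}\ =\ -\frac{\cos(2\arg z)}{|z|^2}.
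\]

\begin{lemma}\label{lem:f}
The following hold.
\begin{enumerate}
\item[(i)] $\Delta f(x)\le0$ for every $x\neq0$.
\item[(ii)] $Df(x)=w(z_Q)+O(|z_Q|^{-3})$ for every block $Q$ and every $x\in Q$.
\item[(iii)] $\sum_{Q\subset B_r}|w(z_Q)|=\log r+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=(x_1,x_2)$ with $|x|>1$, and put $u:=|x|^2+\frac12$. Then
\begin{equation}\label{eq:pair}
 f(x+e_j)+f(x-e_j)\ =\ \log(u^2-4x_j^2)\qquad(j=1,2).
\end{equation}
The numbers $u^2-4x_1^2$ and $u^2-4x_2^2$ have arithmetic mean $u^2-2|x|^2=(|x|^2-\frac12)^2$. Their geometric mean is no larger, which says that $\Delta f(x)\le0$. For $|x|=1$ the claim reads $\frac72\cdot(\frac32)^2\cdot e^{-5}\le(\frac12)^4$, and this holds because $e^5>126$. This proves (i).

By \eqref{eq:pair}, as $|x|\to\infty$,
\[
 Df(x)\ =\ \frac14\log\frac{1-4x_1^2/u^2}{1-4x_2^2/u^2}\ =\ w(x)+O(|x|^{-4}).
\]
Since $|\nabla w(z)|=O(|z|^{-3})$, part (ii) follows.

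The squares of area $4$ centered at the points $z_Q$ tile the plane, and $\sum_Q|z_Q|^{-3}<\infty$. The gradient bound therefore gives
\[
 4\sum_{Q\subset B_r}|w(z_Q)|\ =\ \int_1^r\!\!\int_0^{2\pi}|\cos2\varphi|\,d\varphi\,\frac{ds}{s}+O(1)\ =\ 4\log r+O(1),
\]
which is (iii).
\end{proof}

\section{The martingale argument}\label{sec:mart}

\subsection{The stopped walk}
Fix $k\ge1$. Let $\tau$ be the $k$-th time $t\ge0$ at which $Y_t=0$, with $\tau=\infty$ if there are fewer than $k$ such times, and set
\[
 p\ :=\ \Pb[\tau=\infty].
\]
Our goal is to show that $p=0$, whatever the value of $k$. We stop the walk at time
\[
 T\ :=\ \min\big\{t\ge0\ :\ t=\tau,\ \text{ or all $n$ walkers are outside $B_r$ at time $t$}\big\}.
\]
Let $A_Q$ be the event that some walker is in the block $Q$ at some time $t\le T$. Both $T$ and $A_Q$ depend on $r$. If $d_Q$ is the graph distance from $Q$ to the set of starting points, then $A_Q$ forces $\tau\ge d_Q$. Hence
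\begin{equation}\label{eq:reach}
 \Pb[A_Q]\ \le\ \Pb[\tau\ge d_Q].
\end{equation}
The right side does not depend on $r$, and it tends to $p$ as $|z_Q|\to\infty$.

\begin{lemma}\label{lem:time}
We have $\Eb[T]=O(r^2)$.
\end{lemma}

\begin{proof}
Whatever the labels are, each step of a walker changes the sum of its two coordinates by a fair $\pm1$, independently of the past. After $m$ further steps of that walker, the sum thus takes any given value with conditional probability at most $m^{-1/2}$. On $B_r$ the sum takes at most $4r$ values. Choose $m=(8nr)^2$. Given any past, all walkers are outside $B_r$ after $nm$ further turns with probability at least $1-4nr\,m^{-1/2}=\frac12$. Therefore $\Eb[T]\le2nm$.
\end{proof}

\subsection{The martingale}
The next lemma is Chan's martingale~\cite[Section~4]{Cha}, with $f$ in place of the potential kernel.

\begin{lemma}\label{lem:mart}
The process
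\[
 M_t\ :=\ \sum_{i=1}^n f(X_t^{(i)})\ -\ \sum_{s<t}\Delta f(Y_s)\ -\ \frac{2q-1}{2q}\sum_{x\in\Zb^2}Df(x)\big(\sigma_t(x)-\sigma_0(x)\big)
\]
is an $(\Fc_t)$-martingale with bounded increments.
\end{lemma}

\begin{proof}
The increments are bounded because $f$ has bounded differences along edges. Write $y=Y_t$, $\sigma=\sigma_t(y)$ and $\sigma'=\sigma_{t+1}(y)$. Given $\Fc_t$ and $\sigma'$, the mean of $M_{t+1}-M_t$ is
\[
 \sigma' Df(y)-\frac{2q-1}{2q}\,Df(y)\,(\sigma'-\sigma)\ =\ \frac{Df(y)}{2q}\,\big(\sigma'-(1-2q)\sigma\big).
\]
It remains to note that $\Eb[\sigma'\mid\Fc_t]=(1-2q)\sigma$.
\end{proof}

\subsection{Bounding the escape probability by itself}
Both theorems will follow from the next statement.

\begin{proposition}\label{prop:main}
Let $\theta\ge0$. Suppose that, for every $r$ and every block $Q\subset B_r$ that does not contain the origin,
\begin{equation}\label{eq:theta}
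 \big|\Eb[S_T(Q)-S_0(Q)]\big|\ \le\ \theta\,\Pb[A_Q].
\end{equation}
Then
\[
 np\ \le\ \frac{|2q-1|}{q}\,\theta\,p .
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:time} and~\ref{lem:mart}, the optional stopping theorem applies and gives $\Eb[M_T]=M_0=O(1)$. We estimate the three sums in $M_T$ as $r\to\infty$.

On the event $\{\tau=\infty\}$, all walkers are outside $B_r$ at time $T$. Since $f\ge-5$ everywhere,
\begin{equation}\label{eq:first}
 \Eb\sum_{i=1}^n f(X_T^{(i)})\ \ge\ 2np\log r-O(1).
\end{equation}

Fewer than $k$ times $s<T$ have $Y_s=0$. So Lemma~\ref{lem:f}(i) gives
\begin{equation}\label{eq:second}
 \sum_{s<T}\Delta f(Y_s)\ \le\ k\,|\Delta f(0)|\ =\ O(1).
\end{equation}

The third sum has at most $T$ nonzero terms. If the block of $x$ is not contained in $B_r$, then $|x|\ge r-2$, and so $Df(x)=O(r^{-2})$ by Lemma~\ref{lem:f}(ii). By Lemma~\ref{lem:time}, such vertices contribute $O(1)$ to the expectation. On each block $Q\subset B_r$ we replace $Df(x)$ by $w(z_Q)$. By Lemma~\ref{lem:f}(ii), the total error is $O(1)$. Now \eqref{eq:theta} and \eqref{eq:reach} yield
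\begin{equation}\label{eq:third}
\begin{split}
 \Big|\Eb\sum_{x}Df(x)\big(\sigma_T(x)-\sigma_0(x)\big)\Big|
 \ &\le\ 4\theta\sum_{Q\subset B_r}|w(z_Q)|\,\Pb[\tau\ge d_Q]+O(1)\\
 &=\ \big(4\theta p+o(1)\big)\log r,
\end{split}
\end{equation}
where the last step uses Lemma~\ref{lem:f}(iii) and $\Pb[\tau\ge d_Q]\to p$.

Substituting \eqref{eq:first}--\eqref{eq:third} into $\Eb[M_T]=O(1)$, we find
\[
 2np\log r\ \le\ \frac{|2q-1|}{2q}\,4\theta p\log r+o(\log r).
\]
Divide by $2\log r$ and let $r\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}

The difference $S_T(Q)-S_0(Q)$ vanishes off $A_Q$ and is at most $2$ in absolute value. So \eqref{eq:theta} holds with $\theta=2$, and Proposition~\ref{prop:main} gives $np\le\frac{|4q-2|}{q}\,p$. Since $n>\frac{|4q-2|}{q}$, we get $p=0$. As $k$ was arbitrary, the origin is almost surely visited infinitely often. \qed

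\section{Proof of Theorem~\ref{thm:iid}}\label{sec:iid}

In this section $n=1$ and $\delta:=(q/2)^6$. We first show that the walker cannot reliably leave the four labels of a block in agreement.

\begin{lemma}\label{lem:detour}
For every initial labeling and every block $Q\subset B_r$ that does not contain the origin,
\[
 \Pb\big[A_Q,\ S_T(Q)=0\big]\ \ge\ \delta\,\Pb\big[A_Q,\ |S_T(Q)|=1\big].
\]
\end{lemma}

\begin{proof}
Call a nearest-neighbor path from the starting point a \emph{stopped path} if it ends as soon as it is at the origin for the $k$-th time or is outside $B_r$. The axis of each step equals the new label of the vertex it leaves, so a path determines the labels at all times along it. The probability that the walk up to time $T$ follows a given stopped path is a product over its steps. A step contributes $q/2$ if it switches a label, and $(1-q)/2$ otherwise.

Take a stopped path that visits $Q$ and ends with the four labels of $Q$ equal. We describe the case where they are all $\Ver$; for $\Hor$, exchange the two axes. The path ends outside $Q$. Let $a$ be its position at its last visit to $Q$. Let $b$ and $d$ be the vertical and horizontal neighbors of $a$ in $Q$, and let $c$ be the opposite corner. At this last visit, $b$, $c$ and $d$ already carry their final label $\Ver$. The exit step from $a$ is vertical, because the final label of $a$ is $\Ver$. Immediately before the exit step, insert the loop
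\[
 a\to b\to c\to b\to a\to d\to a .
\]
The labels after each step, and the factor contributed by that step, are as follows.
\[
\begin{array}{c|cccc|l}
 \text{step} & a & b & c & d & \text{factor}\\ \hline
 a\to b & \Ver & \Ver & \Ver & \Ver & \text{that of the original exit step}\\
 b\to c & \Ver & \Hor & \Ver & \Ver & q/2\\
 c\to b & \Ver & \Hor & \Hor & \Ver & q/2\\
 b\to a & \Ver & \Ver & \Hor & \Ver & q/2\\
 a\to d & \Hor & \Ver & \Hor & \Ver & q/2\\
 d\to a & \Hor & \Ver & \Hor & \Hor & q/2\\
 \text{exit} & \Ver & \Ver & \Hor & \Hor & q/2
\end{array}
\]
The loop changes no label outside $Q$, and the rest of the path avoids $Q$, so all other factors are unchanged. The loop stays in $B_r\setminus\{0\}$, so the new path is again a stopped path. It visits $Q$, it ends with $S_T(Q)=0$, and its probability is $\delta$ times that of the old path.

In both the $\Ver$ case and the $\Hor$ case, the old path is recovered from the new one by deleting the six steps that precede the last visit to $Q$. The insertion is therefore injective, and summing over paths proves the lemma.
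\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Let $Q\subset B_r$ be a block that does not contain the origin, and write $S_t=S_t(Q)$. The walker reads no label in $Q$ before it reaches $Q$. Hence $A_Q$ is independent of the initial labels in $Q$, and $\Eb[S_0;A_Q]=0$. Since $S_T=S_0$ off $A_Q$,
\[
 \big|\Eb[S_T-S_0]\big|\ =\ \big|\Eb[S_T;A_Q]\big|\ \le\ \Eb\big[|S_T|;A_Q\big].
\]
The possible values of $|S_T|$ are $0$, $\frac12$ and $1$. Using $\delta\le1$ and then Lemma~\ref{lem:detour}, averaged over the initial labels, we obtain
\begin{equation}\label{eq:gain}
 (1+\delta)\,\Eb\big[|S_T|;A_Q\big]\ \le\ \Pb[A_Q,\ S_T\ne0]+\delta\,\Pb\big[A_Q,\ |S_T|=1\big]\ \le\ \Pb[A_Q].
\end{equation}
Thus \eqref{eq:theta} holds with $\theta=1/(1+\delta)$. For $q\in[\frac13,1]$ we have $|2q-1|\le q$, so Proposition~\ref{prop:main} gives $p\le p/(1+\delta)$. Hence $p=0$ for every $k$, and the origin is visited infinitely often with $\Pb$-probability one. By translation, the same holds for every vertex. By Fubini's theorem, the walk is recurrent for almost every initial labeling.
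\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The role of the detour}
For $q\in(\frac13,1)$, Lemma~\ref{lem:detour} can be skipped, because the trivial bound $|S_T|\le1$ already gives $\theta=1$. On the other hand, \eqref{eq:gain} holds for every initial labeling. So a single walker always satisfies \eqref{eq:theta} with $\theta=1+1/(1+\delta)<2$, and Corollary~\ref{cor:single} extends to the closed interval $[\frac25,\frac23]$.

\subsection{Small values of $q$}
Chan~\cite[Section~8]{Cha} conjectures that a single walker is recurrent for every $q>0$ and every initial labeling. We do not settle this, even for uniform labels, where our argument covers exactly those $q$ with $|2q-1|<q\,(1+(q/2)^6)$. To go further by this method, one would need a better bound on the bias of the labels that the walker leaves behind.

\end{document}
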